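\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}

\begin{document}

\title{{\scshape A short proof of the large deviation theorem
for ideal quantum systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lebowitz, Lenci and Spohn showed that the particle density in a large
region of an ideal Bose or Fermi gas has large deviations governed by
the Legendre transform of the pressure. We give a short, self-contained
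proof. The particle number has a log-concave distribution, so its
Chernoff bound is sharp up to a linear factor, and a single use of
Taylor's formula identifies the exponent. No infinite determinant,
analytic continuation or change of measure is needed. The same argument
gives the probability of each individual particle number, and it covers
densities beyond the threshold of Bose--Einstein condensation.
\end{abstract}

\section{Introduction}

A count of the particles in a macroscopic region $\La$ of a gas in
equilibrium almost always returns a density close to the mean.
Thermodynamics also predicts how rare the other outcomes are. Their
probability should be exponentially small in the volume $|\La|$, with
an exponent that can be read off from the pressure. This note is about
the proof of that prediction for ideal quantum gases.

\subsection{Classical systems}

In a classical ideal gas the number $N_\La$ of particles in $\La$ is a
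Poisson variable, and the prediction amounts to Stirling's formula. It
remains true for a wide class of interactions \cite{ge}. The reason is
that the particles outside $\La$ act on those inside only as a boundary
condition, and the pressure does not feel it.

\subsection{Quantum systems}

In a quantum gas $N_\La$ does not commute with the Hamiltonian, and
even the ideal case needs an argument. Lebowitz, Lenci and Spohn
\cite{lls} supplied one. They write the generating function of $N_\La$
as a Fredholm determinant and remove the container by a trace-norm
limit. They then find the asymptotics of every term in the expansion of
its logarithm, and leave the disk of convergence by means of Vitali's
theorem. Their lower bound comes from tilting the distribution and
using its asymptotic normality, and is confined to densities below the
critical density $\rho_c$.\footnote{We refer throughout to the 1999
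preprint. We have not compared the journal version, which as we recall
also takes up densities above $\rho_c$, and we claim no priority for
that range.}

Later work treats dilute interacting gases \cite{glm}, general fermion
and boson point processes \cite{st}, and the condensed Bose gas
\cite{tz}. The shortest route to the theorem of \cite{lls} that we know
from the literature keeps the determinant formula, applies a Szeg\H{o}
limit theorem (see \cite{st}, or \cite{mhof} on the lattice), and ends
with the G\"artner--Ellis theorem \cite{dz}. That last step is again a
tilting argument. It needs a differentiable limit, and it too stops at
$\rho_c$.

Our proof rests on three facts, each of which takes a few lines.
\begin{enumerate}
\item $N_\La$ is distributed as a sum of independent Bernoulli or
geometric variables. For determinantal and permanental processes this
is well known \cite{hkpv}; see \cite{crt} for a recent analogue for
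squeezed states.

\item The means of these variables are averages of the Fermi or Bose
function, and the total variance of the averages is a surface term.
Taylor's formula then gives the limit of the generating function. The
resulting inequality is due to Laptev and Safarov \cite{ls}.

\item Such a sum has a log-concave law \cite{ho}, and for a log-concave
law the Chernoff bound at $m$ is sharp within a factor $e(m+1)$. This
is a one-variable capacity inequality of the kind introduced by Gurvits
\cite{gu}; see \cite[Sec.~5]{blp}, and \cite{lm} for power series.
\end{enumerate}
None of these facts is ours, and all three are proved below. What we
add is their combination, and in particular the use of the third in
place of the whole tilting argument. Pointwise convergence of the
generating function is then enough, and densities below the mean, above
the mean and above $\rho_c$ are handled together. The nearest precedent
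we recall is the use of convexity of the finite-volume free energy for
the total particle number of the free Bose gas \cite{lzp}.

Besides basic analysis we use only Wick's rule in a finite box and the
method of moments. Both are stated where they are needed. No result of
\cite{lls} is used.

\section{Main results} \label{sec-main}

Put $\sigma=1$ for bosons (BE) and $\sigma=-1$ for fermions (FD). Fix
$\beta>0$, and let $\mu<0$ for BE and $\mu\in\R$ for FD. The
one-particle energy $\epsilon$ is a continuous function on $\R^d$ with
$\epsilon(k)\ge\epsilon(0)=0$, and $\epsilon(k)\ge|k|^\alpha$ for large
$k$ and some $\alpha>0$. We write $dk$ for $(2\pi)^{-d}d^dk$ and set
\begin{equation}
n(k)=\frac{1}{e^{\beta(\epsilon(k)-\mu)}-\sigma},\qquad
K(y)=\int n(k)\,e^{ik\cdot y}\,dk .
\end{equation}
Then $0<n(k)\le n(0)$, with $n(0)<1$ for FD, and
$n(k)\le Ce^{-\beta|k|^\alpha}$. In particular $K$ is bounded and
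square integrable. The further hypotheses of \cite{lls}, on the
behavior of $\epsilon$ near its minimum and on the integrability of
$K$, will not be needed.

Let $\avg{\,\cdot\,}^V$ be the grand canonical state of the ideal gas
in the periodic box $V=[-\ell/2,\ell/2]^d$. For a bounded measurable
$\La\subset V$, let $N_\La$ be the number of particles in $\La$. Its
law in the infinite system is the limit of its law in
$\avg{\,\cdot\,}^V$ as $\ell\to\infty$; Lemma \ref{lem-modes} shows
that the limit exists. Probabilities and expectations for this law are
denoted by $\prob$ and $\avg{\,\cdot\,}$.

The pressure is
\begin{equation}
p(\mu)=-\frac{\sigma}{\beta}\int
\log\bigl(1-\sigma e^{-\beta(\epsilon(k)-\mu)}\bigr)\,dk .
\end{equation}
For BE it is extended by $p(0)=p(0_-)$ and by $p=\infty$ on
$(0,\infty)$. The density is $\rho=p'$, and $\rho_c=\rho(0_-)$ for BE,
$\rho_c=\infty$ for FD. As in \cite{lls}, the translated pressure and
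the rate function are
\begin{equation}
g(\la)=p(\mu+\la)-p(\mu),\qquad
f(x)=\inf_{\la\in\R}\,\bigl(g(\la)-\la x\bigr).
\end{equation}
The function $g$ is nondecreasing and left-continuous, and
\begin{equation} \label{g-ends}
g(-\infty):=\lim_{\la\to-\infty}g(\la)=-p(\mu),\qquad
\lim_{\la\to\infty}g(\la)/\la=\infty .
\end{equation}
The second limit is trivial for BE. For FD it holds because
$g'(\la)=\rho(\mu+\la)\to\infty$, by monotone convergence. The first
limit shows that $f(x)=-\infty$ for $x<0$.

Finally, $\La\nearrow\R^d$ stands for a sequence of bounded measurable
sets having subsets $\La'$ such that $|\La'|/|\La|\to1$ and
$\mathrm{dist}(\La',\La^c)\to\infty$. This forces $|\La|\to\infty$.

\begin{theorem} \label{thm-ld}
Let $\La\nearrow\R^d$, for either statistics.

\noindent{\rm (i)} If $m_\La\ge0$ are integers and
$m_\La/|\La|\to x\in[0,\infty)$, then
\[
\lim \frac{1}{\beta|\La|}\log\prob(N_\La=m_\La)=f(x).
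\]
{\rm (ii)} If $I=[a,b]$ with $a<b$, then
\[
\lim \frac{1}{\beta|\La|}\log\prob(N_\La\in|\La|I)=\sup_{x\in I}f(x).
\]
For $a=b$ the upper limit is at most $f(a)$.
\end{theorem}

Part (ii) contains Theorem 2.1 of \cite{lls}, which gives the limit for
$a<\rho_c$ and the upper bound for $a\ge\rho_c$. The proviso $a<b$ is
implicit there. It cannot be dropped, since $|\La|a$ need not be an
integer.

\section{Large deviations in the density} \label{sec-large}

We deduce Theorem \ref{thm-ld} from two statements, which are proved in
Sections \ref{sec-gen} and \ref{sec-lim}. Let
\begin{equation}
q_m=\prob(N_\La=m),\qquad
g_\La(\la)=\frac{1}{\beta|\La|}\log\avg{e^{\beta\la N_\La}},\qquad
g_\La(-\infty)=\frac{\log q_0}{\beta|\La|}.
\end{equation}
The function $g_\La$ may take the value $+\infty$. It is nondecreasing
and convex, and $g_\La(0)=0$.

\begin{lemma} \label{lem-lc}
All the $q_m$, $m\ge0$, are positive, and $q_m^2\ge q_{m-1}q_{m+1}$ for
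$m\ge1$.
\end{lemma}

\begin{theorem} \label{thm-g}
As $\La\nearrow\R^d$, $g_\La(\la)\to g(\la)$ for every
$\la\in[-\infty,\infty)$, where for BE we leave out the point
$\la=-\mu$.
\end{theorem}

\noindent\textsc{Proof of Theorem \ref{thm-ld}.}

\noindent\textsc{Step 1.} The Chernoff bound is sharp: for every
$m\ge0$,
\begin{equation} \label{chernoff}
q_m\;\le\;\inf_{\zeta>0}\,\zeta^{-m}\avg{\zeta^{N_\La}}
\;\le\; e\,(m+1)\,q_m .
\end{equation}
The left inequality is obvious. For the right one put $r=q_m/q_{m+1}$.
The sequence $l\mapsto q_lr^l$ is log-concave and takes the same value
at $m$ and $m+1$, so that value is its maximum. With $\zeta=\theta r$
and $\theta=(m+1)/(m+2)$ we get
\[
\zeta^{-m}\sum_{l\ge0}q_lr^l\theta^l
\le \frac{q_m\,\theta^{-m}}{1-\theta}
=q_m\,(m+1)\Bigl(1+\frac1{m+1}\Bigr)^{m+1}
\le e\,(m+1)\,q_m .
\]

\noindent\textsc{Step 2.} We prove (i). Put $x_\La=m_\La/|\La|$,
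$h_\La(\la)=g_\La(\la)-\la x_\La$ and $h(\la)=g(\la)-\la x$. By
(\ref{chernoff}) with $\zeta=e^{\beta\la}$, we only have to show that
\[
\inf h_\La\to\inf h=f(x).
\]
(This is an instance of the continuity of the Legendre transform
\cite{wi}, which we check directly.) Theorem \ref{thm-g} gives
$\limsup\,\inf h_\La\le f(x)$. The omitted point does not matter, since
$h$ is left-continuous.

For the converse fix $\eta>0$. By (\ref{g-ends}) there is an $R>|\mu|$
with $g(-R)\le g(-\infty)+\eta$ and $h(R)>0$. Choose points
$-R=\la_0<\dots<\la_s=R$, different from $-\mu$, with gaps at most
$\eta$. Since $g_\La$ is nondecreasing,
\begin{align*}
h_\La&\ge g_\La(-\infty)+Rx_\La
&&\text{on }(-\infty,-R],\\
h_\La&\ge h_\La(\la_i)-\eta x_\La
&&\text{on }[\la_i,\la_{i+1}].
\end{align*}
The limits of the right-hand sides are at least $h(-R)-\eta$ and
$h(\la_i)-\eta x$, respectively. On $[R,\infty)$ we eventually have
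$h_\La\ge0=h(0)$, because $h_\La$ is convex and $h_\La(0)=0<h_\La(R)$.
These finitely many bounds give
$\liminf\,\inf h_\La\ge f(x)-\eta(1+x)$. Let $\eta\to0$.

\medskip
\noindent\textsc{Step 3.} We prove (ii). The interval $|\La|I$ contains
at most $(b-a)|\La|+1$ integers. So its probability, if not zero, is at
most this number times $q_{m_\La}$, where $m_\La\ge0$ is its most
likely integer. Every subsequence of $m_\La/|\La|$ has a further
subsequence converging to a point of $I$, and (i) gives the upper
bound.

If $a<b$, every $x\ge0$ in $I$ is a limit of ratios $m_\La/|\La|\in I$
with integers $m_\La\ge0$. By (i) the lower limit is at least $f(x)$.
For $x<0$ there is nothing to prove, since $f(x)=-\infty$.
\qed

\section{Generating function} \label{sec-gen}

Fix $\La$, and let $T$ be the operator on $L^2(\La)$ with kernel
$K(y-z)$. The kernel is bounded and Hermitian, so $T$ is a self-adjoint
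Hilbert--Schmidt operator. Let $\varphi_1,\varphi_2,\dots$ be an
orthonormal basis of eigenfunctions, with eigenvalues $t_1,t_2,\dots$,
and put
\[
w_j(k)=\Bigl|\int_\La e^{-ik\cdot y}\varphi_j(y)\,d^dy\Bigr|^2 .
\]
Then
\begin{equation} \label{weights}
\int w_j\,dk=1,\qquad \int n\,w_j\,dk=t_j,\qquad \sum_j w_j(k)=|\La| .
\end{equation}
The first identity is Plancherel's, the second is
$(\varphi_j,T\varphi_j)=t_j$, and the third is Parseval's for the
function $e^{ik\cdot y}\in L^2(\La)$. Hence $0<t_j\le n(0)$ and
$\sum_jt_j=|\La|K(0)$.

Let $X_1,X_2,\dots$ be independent variables with means
$t_1,t_2,\dots$, Bernoulli for FD and geometric on $\{0,1,\dots\}$ for
BE. Their sum has finite mean.

\begin{lemma} \label{lem-modes}
As $\ell\to\infty$, the law of $N_\La$ in $\avg{\,\cdot\,}^V$ converges
to that of $\sum_jX_j$.
\end{lemma}

\proof Let $a_j$ be the annihilation operator of $\varphi_j$. The
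operators $N_j=a_j^*a_j$ commute, and their sum is $N_\La$. Wick's rule
for the ideal gas in a box \cite[Secs.~5.2.4 and 5.2.5]{br} says that
\begin{equation} \label{wick}
\avg{a_{j_1}^*\cdots a_{j_r}^*\,a_{j_r}\cdots a_{j_1}}^V
\end{equation}
is the permanent (BE) or the determinant (FD) of the $r\times r$ matrix
$(G^V_{j_uj_v})_{u,v}$, where
\[
G^V_{ij}=\int_\La\!\int_\La
\overline{\varphi_i(y)}\,K_V(y-z)\,\varphi_j(z)\,d^dy\,d^dz,\qquad
K_V(y)=\frac1{|V|}\sum_{k\in(2\pi\Z/\ell)^d}n(k)\,e^{ik\cdot y}.
\]
The Riemann sums $K_V$ converge to $K$ pointwise and boundedly, so
$G^V_{ij}\to t_j\delta_{ij}$.

If each index $j$ occurs $r_j$ times in (\ref{wick}), that expression
is the mean of $\prod_jN_j(N_j-1)\cdots(N_j-r_j+1)$. For BE it tends to
$\prod_jr_j!\,t_j^{r_j}$. For FD it tends to $\prod_jt_j^{r_j}$ if all
$r_j\le1$, and vanishes otherwise. These are the joint factorial
moments of the $X_j$. So for each $J$ the moments of $N_1+\dots+N_J$
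converge to those of $X_1+\dots+X_J$. Convergence of all moments
implies convergence in law when the limit has exponential tails
\cite[Sec.~30]{bi}, as it does here. Finally, the probability that
$N_\La\ne N_1+\dots+N_J$ is at most
\[
\Bigl\langle N_\La-\sum_{j\le J}N_j\Bigr\rangle^V
=|\La|K_V(0)-\sum_{j\le J}G^V_{jj}\;\longrightarrow\;\sum_{j>J}t_j ,
\]
and this is small for large $J$.
\qed

For $\zeta\ge0$, with $0^0=1$, it follows that
\begin{equation} \label{gen}
\log\avg{\zeta^{N_\La}}=\sum_jF_\zeta(t_j),\qquad
F_\zeta(t)=-\sigma\log\bigl(1-\sigma(\zeta-1)t\bigr),
\end{equation}
where for BE we read $F_\zeta(t)=\infty$ if $(\zeta-1)t\ge1$.

\medskip
\noindent\textsc{Proof of Lemma \ref{lem-lc}.}
We have
$q_m\ge\prod_{j\le m}\prob(X_j=1)\prod_{j>m}\prob(X_j=0)$. This is
positive, because each factor is positive and $\sum_jt_j<\infty$.

To a law $\nu$ on $\{0,1,\dots\}$ attach the triangular matrix
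$(\nu(i-l))_{i,l\ge0}$. Its $2\times2$ minors are
\[
\nu(i-l)\,\nu(i'-l')-\nu(i-l')\,\nu(i'-l),\qquad i<i',\quad l<l'.
\]
For the law of $X_j$ they are all nonnegative. Indeed that law is a
geometric progression on an interval of integers, so the second product
either vanishes or equals the first. Convolving laws multiplies the
matrices, and by the Cauchy--Binet formula the minors stay nonnegative.
They are therefore nonnegative for $X_1+\dots+X_J$ and, letting
$J\to\infty$, for $N_\La$. Rows $m,m+1$ and columns $0,1$ give
$q_m^2\ge q_{m-1}q_{m+1}$.
\qed

\section{Infinite volume limit} \label{sec-lim}

By (\ref{weights}), $t_j$ is the mean of $n$ under the probability
density $w_j$. Everything is controlled by the sum of the corresponding
variances,
\begin{equation} \label{delta}
\delta_\La=\frac1{|\La|}\sum_j\int(n-t_j)^2\,w_j\,dk .
\end{equation}

\begin{lemma} \label{lem-sz}
As $\La\nearrow\R^d$, $\delta_\La\to0$. Moreover, for every
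$F\in C^2[0,n(0)]$ with $F(0)=0$,
\begin{equation} \label{szego}
\Bigl|\,\int F(n)\,dk-\frac1{|\La|}\sum_jF(t_j)\Bigr|
\le\frac{\delta_\La}2\,\max|F''| .
\end{equation}
\end{lemma}

\proof By (\ref{weights}),
$|\La|\delta_\La=|\La|\int n^2\,dk-\sum_jt_j^2$. Here
$\int n^2\,dk=\|K\|_2^2$, and $\sum_jt_j^2$ is the integral of
$|K(y-z)|^2$ over $\La\times\La$. Thus
\begin{align*}
\delta_\La&=\frac1{|\La|}\int_\La d^dy\int_{\La^c}d^dz\,|K(y-z)|^2\\
&\le\frac{|\La\setminus\La'|}{|\La|}\,\|K\|_2^2
+\int_{|y|\ge\mathrm{dist}(\La',\La^c)}|K(y)|^2\,d^dy
\;\longrightarrow\;0 .
\end{align*}
Next, integrate Taylor's inequality
\[
\bigl|F(n)-F(t_j)-F'(t_j)(n-t_j)\bigr|
\le\tfrac12\max|F''|\,(n-t_j)^2
\]
against $w_j\,dk$. The linear term drops out, and summing over $j$ with
the help of (\ref{weights}) gives (\ref{szego}). All sums and integrals
converge absolutely, since $|F(t)|\le Ct$.
\qed

\noindent\textsc{Proof of Theorem \ref{thm-g}.}
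Let $\zeta=e^{\beta\la}\in[0,\infty)$. We have the identity
\begin{equation} \label{ratio}
1-\sigma(\zeta-1)\,n(k)
=\frac{1-\sigma\zeta e^{-\beta(\epsilon(k)-\mu)}}
{1-\sigma e^{-\beta(\epsilon(k)-\mu)}} .
\end{equation}
For FD, and for BE with $\la<-\mu$, it is positive at $k=0$. Hence
$F_\zeta$ is smooth on $[0,n(0)]$, and (\ref{ratio}) gives
$\int F_\zeta(n)\,dk=\beta g(\la)$. The claim follows from (\ref{gen})
and Lemma \ref{lem-sz}.

For BE with $\la>-\mu$, put $\tau=1/(\zeta-1)$, so that $0<\tau<n(0)$.
If every $t_j$ is less than $\tau$, then (\ref{delta}) and
(\ref{weights}) give
\[
\delta_\La\ge\int(n-\tau)_+^2\,dk>0 .
\]
Since $\delta_\La\to0$, for all large $\La$ some $t_j$ is at least
$\tau$. Then $g_\La(\la)=\infty=g(\la)$ by (\ref{gen}).
\qed

This completes the proof of Theorem \ref{thm-ld}.

\appendix
\section{Appendices}

The two secondary results of \cite{lls} follow in the same way. Neither
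is used above.

\subsection{Small fluctuations}

\begin{corollary}
As $\La\nearrow\R^d$, each moment of $(N_\La-\avg{N_\La})/|\La|^{1/2}$
tends to the corresponding moment of the centered normal law with
variance $\rho'(\mu)/\beta$.
\end{corollary}

\proof The $r$-th cumulant of $X_j$ is $C_r(t_j)$, where $C_r$ is a
polynomial with $C_r(0)=0$, and $C_2(t)=t(1+\sigma t)$. Cumulants of
independent variables add. By Lemma \ref{lem-sz}, the $r$-th cumulant
of $N_\La$ divided by $|\La|$ therefore tends to $\int C_r(n)\,dk$. So
the cumulants of the rescaled variable tend to zero for $r\ge3$, while
its variance tends to $\int n(1+\sigma n)\,dk=\rho'(\mu)/\beta$.
\qed

\subsection{The case $\La=V$}

In $\avg{\,\cdot\,}^V$ the occupation numbers of the plane waves are
independent Bernoulli or geometric variables with means $n(k)$. The
proof of Lemma \ref{lem-lc} thus applies to their sum $N_V$. Theorem
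\ref{thm-g} reduces to the convergence of the Riemann sums of
$F_\zeta(n)$; for BE with $\la>-\mu$ the term $k=0$ is already
infinite. Section \ref{sec-large} uses nothing else. Hence Theorem
\ref{thm-ld} holds for $N_V$ as well, at all densities, with no need to
compute the Kac distribution (compare \cite{lzp} and
\cite[App.~A.5]{lls}).

\end{document}
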